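\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{A Size--Gap Tradeoff for the Inapproximability of\\
$\ell_p\to\ell_2$ Subspace Distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

For every $1\le p<2$ we give a deterministic reduction from 3SAT to approximating the largest $\ell_2/\ell_p$ ratio in a subspace of $\R^N$. A polynomial time approximation within $2^{\log^{1-\eps}N}$ would solve 3SAT with $n$ clauses in time $\exp(n^{\theta}\log^{O(1)}n)$, where $\theta=(p-1)/(p-1+2\eps)$.

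At $p=1$ this is a recent theorem of Bhattiprolu, with the randomness removed. It extends that theorem to fixed $p>1$ near $1$ if NP does not have subexponential time algorithms. For constant factors the exponent is $(p-1)/(p+1)$. This is below $1/3$ for every $p<2$, whereas birthday repetition gives $1/2$.

The reduction tests proximity to the hypercube with a shifted sum of independent heavy-tailed variables. The test works once the tail index exceeds $p+1$. We also prove a converse: on the tensor encoding that we use, no test in $L_p$ improves the logarithm of our gap by more than polylogarithmic factors.

\section{Introduction}
The $\ell_p\to\ell_2$ distortion of a subspace $V\subseteq\R^N$ is
\[
 \Delta_{p\to2}(V):=\max_{u\in V\setminus\{0\}}N^{1/p-1/2}\,\|u\|_2/\|u\|_p ,
\]
with $\Delta_{p\to2}(\{0\}):=0$. It is large when $V$ contains a vector that is sparse in an analytic sense. Subspaces are given by a rational basis, or equivalently by rational equations.

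Bhattiprolu~\cite{Bha26} proved that $\Delta_{1\to2}$ is hard to approximate within $2^{\log^{1-\eps}N}$ unless NP has randomized quasipolynomial time algorithms. Comparison of norms extends this only to $p=1+o(1)$, and that paper asks for an extension to all $p<2$. Our main result covers the whole range, under an assumption that varies continuously with $p$.

\begin{theorem}[Hardness of Subspace Distortion for $1\le p<2$]\label{main}
Fix rationals $p\in[1,2)$ and $\eps\in(0,1]$, and put
\[
 \theta:=\frac{p-1}{p-1+2\eps}.
\]
If a polynomial time algorithm approximates $\Delta_{p\to2}$ on subspaces of $\R^N$ within $2^{O(\log^{1-\eps}N)}$, then 3SAT with $n$ clauses can be solved in deterministic time $\exp(n^{\theta}\log^{O(1)}n)$.
\end{theorem}

\begin{remark}
The theorem has the following consequences.
\begin{enumerate}[(a)]
\item At $p=1$ we have $\theta=0$. The main theorem of \cite{Bha26} therefore holds as soon as NP is not in \emph{deterministic} quasipolynomial time.
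\item Suppose $\mathrm{NP}\not\subseteq\bigcap_{\delta>0}\mathrm{DTIME}(2^{n^\delta})$. Then for every $\eps>0$ there is a constant $p_0>1$ such that $\Delta_{p\to2}$ is hard to approximate within $2^{\log^{1-\eps}N}$ for all rational $p\in[1,p_0]$.
\item For every $p<2$, no constant factor is achievable unless 3SAT can be solved in time $\exp(n^{(p-1)/(p+1)}\log^{O(1)}n)$. In particular, it suffices that 3SAT has no $2^{n^{1/3}}$ time algorithm.
\item The same statements hold for maximizing a quadratic form over the $\ell_p^N$ ball. As in \cite{Bha26}, use the form $\|\Pi_Vu\|_2^2-N^3\|\Pi_{V^\perp}u\|_2^2$. At any point of the ball where it is positive, $\|\Pi_Vu\|_p\le1+1/N$.
\end{enumerate}
\end{remark}

Theorem~\ref{main} comes from one reduction with two parameters: a number of blocks $t$ and a block length $k$.

\begin{theorem}[Size--Gap Tradeoff]\label{tradeoff}
Fix a rational $p\in[1,2)$. There are a constant $C$ and a deterministic algorithm with the following property. Its input is a 3CNF with $n\ge3$ clauses and integers $k\ge C$, $t\ge1$ with $kt\ge n\log^Cn$. In time $\exp(Ct\log^2k)$ it outputs a subspace $V$ and a number $\Lambda>0$ such that:
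\begin{description}
\item[(Completeness):] If the formula is satisfiable, then $\Delta_{p\to2}(V)\ge\Lambda$.
\item[(Soundness):] Otherwise $\Delta_{p\to2}(V)\le\Lambda\exp(-t\,k^{-(p-1)/2}\log^{-C}k)$.
\end{description}
\end{theorem}

\subsection{Motivation}
\paragraph{Quadratic Maximization over Convex Sets.}
Bhattiprolu, Lee and Naor~\cite{BLN21} relate the approximability of quadratic forms over a convex body to its type-2 constant. As explained in \cite{Bha26}, the hardness side of that theory needs hardness of $\Delta_{p\to2}$ for each fixed $p<2$.

\paragraph{The Limit of Hypercube Testing.}
The ideal statement would be Theorem~\ref{main} with $\theta=0$ for every $p<2$. We do not prove it, and it remains open. We do show that a better hypercube tester will not give it. For fixed $p>1$, Theorem~\ref{limit} says that an affine map from $\R^k$ into $L_p$, of any dimension, separates the cube from the sparse vectors by a factor of at most $1+O(k^{-(p-1)/2})$. So the inverse polylogarithmic gap of \cite{Bha26} is special to $p=1$. The theorem also covers arbitrary tests on the $t$-fold tensor encoding, where it matches Theorem~\ref{tradeoff} up to the factor $\log^Ck$.

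\section{Related Work: Operator Norms and Birthday Repetition}
The $p\to2$ operator norm reduces to $\Delta_{p\to2}$, and it is hard to approximate under the small-set expansion hypothesis~\cite{BBH12,BBB19}. Reductions from 3SAT to the $2\to4$ norm, which is dual to the case $p=4/3$, rest on a birthday argument~\cite{ABD09,HM13,BBH12}. They reach a constant gap at size $\exp(n^{1/2}\log^{O(1)}n)$. For distortion at $p=4/3$, our exponent is $1/7$. See \cite{HT26} for recent algorithms and a survey of these norms.

Two recent preprints give $2^{o(n)}$ time algorithms for 3SAT~\cite{Ant26,Ope26}. A bound of that form does not contradict our assumptions, which concern a fixed exponent $\theta<1$.

\paragraph{Ideas Taken from Earlier Work.}
From \cite{Bha26} we take the use of $\E|1+\ip\xi x|$ as a hypercube test, the need to probe all scales, and the duplication step of Section~\ref{sec:final}. That paper also suggests that its reduction can be derandomized. Tensorization through Minkowski's inequality is standard; see \cite{BGG23}. Our induction over blocks resembles the conditioning in de Finetti arguments~\cite{BH13}.

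Unshifted moments of sums of Gaussian mixtures were compared in \cite{ENT18}. For $p<2$ they are \emph{largest} at flat coefficients, which is the opposite of what we need. Counting sign changes is a standard tool for moment comparison; see \cite{CET22}. The use of Nisan's generator on random linear forms is due to Indyk~\cite{Ind06}.

\subsection{AI Methodology}
The results and the text of this paper were produced by an AI system.

\section{Proof Overview}
\subsection{Notational Conventions}
The rational $p\in[1,2)$ is fixed. The positive constants $c,C$, and those in $O(\cdot)$, depend only on $p$ and may change from line to line. Logarithms are natural. The integer $k$ is sufficiently large, and $L:=\log k$. The letters $g,g_1,g_2,\dots$ denote independent standard Gaussians, and $\E_i$ is the average over $i\in[k]$.

For $v=(z,x)\in\R^{1+k}$ and a parameter $\mu>0$ chosen below, put
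\begin{equation}\label{norms}
 \|v\|^2:=z^2+\mu\,\E_i x_i^2,\qquad d(v)^2:=\E_i\min_{\pm}|x_i\pm z|^2 .
\end{equation}
Thus $d(v)=0$ exactly when $x\in z\cdot\{\pm1\}^k$.

\subsection{Testing Proximity to the Hypercube in $L_p$}
\paragraph{What changes when $p>1$.}
At $p=1$ the function $\frac12(|1+y|^p+|1-y|^p)$ is constant near $y=0$. A test that misses the support of a sparse vector therefore gives it almost no advantage over the cube. For $p>1$ the function is curved at $0$, and every such test gives the sparse vector a discount. These discounts must be weighed against the penalty from the tests that hit the support.

\paragraph{Power-law weights.}
Give the entries of $\xi$ tail index $\alpha\in(2,4)$. Then $\E|1+\ip\xi x|^p$ is approximately a function of $\|x\|_2$ plus a positive multiple of $J(\alpha)\|x\|_\alpha^\alpha$, where
\[
 J(\alpha):=\int_0^\infty h(y)\,y^{-1-\alpha}\,dy,\qquad
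 h(y):=\frac{|1+y|^p+|1-y|^p}{2}-1-\frac{p(p-1)}2y^2 .
\]
We show that $J(\alpha)>0$ for $\alpha>p+1$. The cube minimizes $\|x\|_\alpha$ on the sphere, so this is a test. Its gap is about $k^{1-\alpha/2}$, which approaches $k^{-(p-1)/2}$.

\paragraph{One tensor factor per block.}
Testing all $n$ variables at once and taking a $t$-th tensor power would give a gap of about $\exp(tn^{-(p-1)/2})$. We instead split the variables into $t$ blocks and give each block its own factor. This replaces $n$ by $n/t$ in the gap. The constraints then run across factors, so soundness needs a new argument. We show that while most blocks remain untested, one of them is far from Boolean, and we test that block next.

\section{A Heavy-Tailed Tester for Hypercube Proximity}\label{sec:test}
Put $\kappa:=(p-1)/2+1/L\le2/3$ and $\sigma:=L^{-15}$. Let $A_1,\dots,A_k$ be independent of each other and of the $g_i$, with density $(1+\kappa)\tau^{-2-\kappa}$ on $[1,\infty)$. Their mean is $m:=(1+\kappa)/\kappa\le2L$. For small dyadic constants $u_0,\beta>0$, define $\xi\in\R^k$ by
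\[
 \xi:=\begin{cases}(\sqrt{u_0/k}\;g_i)_{i\in[k]}&\text{with probability }1-\beta,\\
 (\sqrt{\sigma A_i/k}\;g_i)_{i\in[k]}&\text{with probability }\beta.\end{cases}
\]
The test is $T(z,x):=\E|z+\ip\xi x|^p$.

\begin{theorem}[$L_p$ Tester for Hypercube Proximity]\label{test}
For suitable $u_0,\beta$ and all large $k$, there are $a\in[c,C]$, $\mu\in[c,1/100]$ and $\gamma\in[k^{-(p-1)/2}L^{-C},\,1/L]$ such that every $v$ with $\|v\|=1$ satisfies:
\begin{description}
\item[(Cube Points):] If $d(v)=0$, then $T(v)/a\le1+C\gamma/L$.
\item[(All Points):] $T(v)/a\ge1+c\gamma\,d(v)^2-C\gamma/L$.
\end{description}
\end{theorem}

The proof uses three lemmas. The first locates the critical tail index.

\begin{lemma}[Critical Tail Index]\label{sign}
Statements (a) and (b) hold for $p>1$, and (c) holds for $p\ge1$.
\begin{enumerate}[(a)]
\item For each $b\ge0$, the function $h(y)+by^2$ has at most one zero in $(0,\infty)$. It is positive before this zero and negative after it. For $b=0$ the zero exists, and we call it $y_0$. It satisfies $y_0>1$.
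\item $J(p+1)=0$.
\item $J(\alpha)\ge c(\alpha-p-1)$ for $p+1<\alpha<4$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $|h(y)|\le C\min(y^2,y^4)$, so $J(\alpha)$ converges absolutely for $2<\alpha<4$.

(a) We have $h(0)=h'(0)=0$, the derivative $h'$ is locally absolutely continuous, and
\[
 h''(y)=\tfrac{p(p-1)}2\big(|1+y|^{p-2}+|1-y|^{p-2}-2\big).
\]
This is positive on $(0,1)$ by convexity, and it decreases strictly from $+\infty$ on $(1,\infty)$. So $h(y)+by^2$ is positive and convex on an initial interval extending beyond $1$, and concave afterwards. Finally, $h(y)\to-\infty$ as $y\to\infty$.

(b) Substitute $y=1/r$. Then $J(p+1)$ is the limit as $R\to\infty$ of
\begin{multline*}
 \int_0^R\Big(\frac{|r+1|^p+|r-1|^p}2-r^p-\frac{p(p-1)}2r^{p-2}\Big)dr\\
 =\frac{(R+1)^{p+1}+(R-1)^{p+1}-2R^{p+1}}{2(p+1)}-\frac p2R^{p-1}=O(R^{p-3}).
\end{multline*}

(c) For $p=1$ we have $h(y)=(y-1)_+$ and $J(\alpha)=1/(\alpha(\alpha-1))$. For $p>1$ put $\rho=\alpha-p-1$. By (b),
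\[
 J(\alpha)=\int_0^\infty h(y)\,y^{-p-2}\,(y^{-\rho}-y_0^{-\rho})\,dy .
\]
The integrand is nonnegative by (a). On $(0,1/2]$ its last factor is at least $2^\rho-1\ge\rho\log2$.
\end{proof}

Put $\Psi(u):=\E|1+\sqrt u\,g|^p$ for $u\ge0$.

\begin{lemma}[The Shifted Gaussian Moment]\label{psi}~
\begin{enumerate}[(a)]
\item $\Psi$ is smooth on $[0,\infty)$, and $\Psi',\Psi'',\Psi'''$ are bounded. Moreover $\Psi'(0)=p(p-1)/2$, and $\Psi''>0$ on some interval $(0,u_1]$.
\item For every sufficiently small $u_0>0$, the tangent line $\ell$ to $\Psi^{2/p}$ at $u_0$ has positive slope and intercept. There is also $c_0>0$ with $\Psi(u)^{2/p}\ge(1+c_0)\ell(u)$ for all $u\ge2u_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Write $|y|^p=f_1(y)+f_2(y)$, where $f_1$ is smooth and $f_2$ is bounded and supported on $[-1/2,1/2]$. By the heat equation, the $j$-th derivative of $\E f_1(1+\sqrt ug)$ is $2^{-j}\E f_1^{(2j)}(1+\sqrt ug)$. This is bounded for $j\ge1$, since $p<2$. The contribution of $f_2$ is
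\[
 \int f_2(y)(2\pi u)^{-1/2}e^{-(y-1)^2/2u}\,dy.
\]
Each of its derivatives is bounded and vanishes at $u=0$.

This gives the value of $\Psi'(0)$, and $\Psi''(0)=p(p-1)(p-2)(p-3)/4$, which is positive for $p>1$. For $p=1$ we have $\Psi'(u)=(2\pi u)^{-1/2}e^{-1/2u}$, whose derivative is positive on $(0,1)$.

(b) Let $\phi=\Psi^{2/p}$ and $Y=1+\sqrt ug$. For $p>1$ the heat equation gives
\[
 \phi'(u)=(p-1)\,(\E|Y|^p)^{(2-p)/p}\;\E|Y|^{p-2}.
\]
By the strict form of Jensen's inequality, this exceeds $p-1=\phi'(0)$ for $u>0$. So does its limit at infinity, which is the same expression with $Y=g$. For $p=1$ we have $\phi'=2\Psi\Psi'>0=\phi'(0)$ on $(0,\infty)$, with limit $2/\pi$.

In both cases $\inf_{u\ge u_1}\phi'(u)>\phi'(0)$, and $\phi'$ increases strictly on $[0,u_1]$. For small $u_0$, the difference $\phi'(u)-\phi'(u_0)$ is therefore nonnegative for $u\ge u_0$ and bounded away from $0$ for $u\ge3u_0/2$. Integrating, $\phi(u)-\ell(u)$ is at least a positive multiple of $u$ on $[2u_0,\infty)$. This gives $c_0$. The slope of $\ell$ is positive, and its intercept tends to $1$ as $u_0\to0$.
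\end{proof}

Let $E_r(\tau):=\Psi(r+\tau)-\Psi(r)-\tau\Psi'(r)$. Lemma~\ref{psi}(a), applied to $E_r$ and to $\partial_rE_r$, gives
\begin{equation}\label{taylor}
 |E_r(\tau)|\le C\min(\tau,\tau^2),\qquad |E_r(\tau)-E_0(\tau)|\le Cr\min(\tau,\tau^2)
\end{equation}
for all $r,\tau\ge0$. Since $E_0(\tau)=\E h(\sqrt\tau|g|)$, a change of variables gives
\[
 I:=\int_0^\infty E_0(\tau)\tau^{-2-\kappa}d\tau=2\,\E|g|^{2+2\kappa}\,J(2+2\kappa).
\]
Here $2+2\kappa=p+1+2/L$, so $I\ge c/L$ by Lemma~\ref{sign}(c). Also
\begin{equation}\label{minint}
 \int_0^\infty\min(\tau,\tau^2)\tau^{-2-\kappa}d\tau=\frac1{1-\kappa}+\frac1\kappa=O(L),
\end{equation}
so $I\le CL$. Define
\[
 \omega:=(1+\kappa)I\sigma^{1+\kappa}k^{-\kappa},\qquad \gamma:=\omega/L.
\]
Since $k^{-\kappa}=k^{-(p-1)/2}/e$, this $\gamma$ lies in the range claimed in Theorem~\ref{test}, and $\omega\to0$.

\begin{lemma}[The Test Sees an $\ell_{2+2\kappa}$ Norm]\label{expand}
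Let $s:=\E_ix_i^2\le2$ and $w_i:=\sigma x_i^2/k$. Then
\[
 \E\,\Psi\Big(\sum_iw_iA_i\Big)=\Psi(m\sigma s)+\big(1+O(L^{-2})\big)\,\omega\,\E_i|x_i|^{2+2\kappa}.
\]
\end{lemma}
\begin{proof}
We follow Lindeberg's method and replace the $A_i$ by their mean one at a time. Let $R_i=\sum_{j<i}w_jA_j+\sum_{j>i}w_jm$. It is independent of $A_i$, so the linear terms cancel and
\[
 \E\,\Psi\Big(\sum_iw_iA_i\Big)-\Psi(m\sigma s)=\sum_i\E\big[E_{R_i}(w_iA_i)-E_{R_i}(w_im)\big].
\]
For fixed $r\ge0$ and $w>0$, \eqref{taylor} and \eqref{minint} give
\[
 \E\,E_r(wA_i)=(1+\kappa)w^{1+\kappa}\int_w^\infty E_r(\tau)\tau^{-2-\kappa}d\tau
 =(1+\kappa)w^{1+\kappa}\big(I+O(Lr+w^{1-\kappa})\big).
\]
Also $|E_r(wm)|\le CL^2w^2$.

Now $\E R_i\le4L\sigma$ and $w_i^{1-\kappa}\le(2\sigma)^{1/3}=O(L^{-5})$. Hence the $i$-th summand equals $(1+\kappa)w_i^{1+\kappa}(I+O(L^{-3}))$. Sum over $i$ and use $I\ge c/L$.
\end{proof}

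\begin{proof}[Proof of Theorem~\ref{test}]
\textbf{Choosing the Euclidean norm.} Take $2u_0\le u_1$, so that the function
\[
 F(s):=(1-\beta)\Psi(u_0s)+\beta\Psi(m\sigma s)+\beta\omega\big(1+(1+\kappa)(s-1)\big)
\]
is convex on $[0,2]$. Consider the tangent line to $F^{2/p}$ at $s=1$. As $\beta\to0$ and $k\to\infty$, its coefficients tend to those of $s\mapsto\ell(u_0s)$. These are positive, and the ratio of slope to intercept tends to $0$ with $u_0$.

Fix $u_0$ small, then $\beta$ small. For large $k$ we can write the tangent line as $a^{2/p}(1+\mu s)$, with $a\in[c,C]$ and $\mu\in[c,1/100]$. By Lemma~\ref{psi}(b) we can also ensure that
\begin{equation}\label{large}
 (1-\beta)\Psi(u_0s)\ge(1+c)\,a(1+\mu s)^{p/2}\qquad(s\ge2).
\end{equation}
The concave function $a(1+\mu s)^{p/2}$ is tangent to $F$ at $1$. Therefore
\begin{equation}\label{small}
 F(s)\ge a(1+\mu s)^{p/2}\qquad(0\le s\le2),\quad\text{with equality at }s=1.
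\end{equation}
By homogeneity and continuity, it is enough to estimate $T(v)/\|v\|^p$ for $v=(1,x)$. Put $s=\E_ix_i^2$. Then $\|v\|^2=1+\mu s$ and
\[
 T(v)=(1-\beta)\Psi(u_0s)+\beta\,\E\,\Psi\Big(\sum_iw_iA_i\Big).
\]

\textbf{Cube points.} If $x\in\{\pm1\}^k$, Lemma~\ref{expand} and \eqref{small} give
\[
 T(v)=F(1)+O(\omega L^{-2})=a\|v\|^p+O(\gamma/L).
\]

\textbf{Points with $s\le2$.} For $\tau\ge0$ we have
\[
 \tau^{1+\kappa}\ge\tau+\kappa\tau\log\tau\ge\tau+2\kappa(\tau-\sqrt\tau)
 =1+(1+\kappa)(\tau-1)+\kappa(\sqrt\tau-1)^2 .
\]
Thus $\E_i|x_i|^{2+2\kappa}\ge1+(1+\kappa)(s-1)+\kappa\,d(v)^2$. Since $\kappa\ge1/L$, Lemma~\ref{expand} and \eqref{small} give
\[
 T(v)\ge F(s)+\tfrac12\beta\omega\kappa\,d(v)^2-C\omega L^{-2}
 \ge a\|v\|^p+c\gamma\,d(v)^2-C\gamma/L.
\]
This suffices, because $1\le\|v\|\le2$.

\textbf{Points with $s\ge2$.} By \eqref{large}, $T(v)\ge(1+c)a\|v\|^p$. This suffices, because $d(v)\le C\|v\|$ and $\gamma\to0$.
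\end{proof}

The reduction uses the following finite version, which we prove in Section~\ref{sec:finite}.

\begin{proposition}[Explicit Tester]\label{finite}
In deterministic time $\exp(O(L^2))$ one can compute a rational matrix $B$ with $1+k$ columns, and a number $\mu\in[c,1/50]$ with $\sqrt{\mu/k}$ rational, such that the following holds. Put $\eta:=C\gamma/L$. Every $v$ with $\|v\|=1$ satisfies
\[
 \|Bv\|_p^p\ge1+c\gamma\,d(v)^2,\qquad\text{and}\qquad \|Bv\|_p^p\le1+\eta\ \text{ if }d(v)=0 .
\]
\end{proposition}

Let $\HH$ be a finite-dimensional Euclidean space. For $v=(z,x_1,\dots,x_k)\in\HH^{1+k}$, define $\|v\|$ and $d(v)$ by \eqref{norms}, with norms in place of absolute values. For a row $b$ of $B$, put $v_b:=b_0z+\sum_ib_ix_i\in\HH$.

\begin{lemma}[Vector-Valued Tester]\label{vector}
If $v\in\HH^{1+k}$ and $\|v\|=1$, then $\sum_b\|v_b\|^p\ge1+c\gamma\,d(v)^2$. The constant does not depend on $\HH$.
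\end{lemma}
\begin{proof}
Let $G$ be an isotropic Gaussian vector in $\HH$, scaled so that $\E|\ip Gy|^p=\|y\|^p$. Let $v^G\in\R^{1+k}$ consist of the inner products of $G$ with the entries of $v$. By Proposition~\ref{finite},
\[
 \sum_b\|v_b\|^p=\E\|Bv^G\|_p^p\ge\E\|v^G\|^p+c\gamma\,\E\big[d(v^G)^2\|v^G\|^{p-2}\big].
\]
For $p\le2$, Minkowski's inequality says that
\[
 \Big(\E\Big(\sum_iY_i^2\Big)^{p/2}\Big)^{2/p}\ge\sum_i(\E|Y_i|^p)^{2/p}.
\]
Hence $\E\|v^G\|^p\ge1$. Also $\E\|v^G\|^p\le(\E\|v^G\|^2)^{p/2}\le C$.

For each sign, $|\ip G{x_i\pm z}|\ge c\|x_i\pm z\|$ with probability at least $3/4$. So
\[
 \E\min_\pm|\ip G{x_i\pm z}|^p\ge c\min_\pm\|x_i\pm z\|^p,
\]
and Minkowski's inequality gives $\E\,d(v^G)^p\ge c\,d(v)^p$. Finally, by H\"older's inequality,
\[
 \E\,d(v^G)^p\le\Big(\E\big[d(v^G)^2\|v^G\|^{p-2}\big]\Big)^{p/2}\big(\E\|v^G\|^p\big)^{1-p/2}.
\]
Therefore $\E[d(v^G)^2\|v^G\|^{p-2}]\ge c\,d(v)^2$.
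\end{proof}

\section{Inapproximability of a Ratio of Norms on Tensors}\label{sec:red}
We start from the quasilinear PCP theorem, combined with the standard reduction to bounded occurrence.

\begin{theorem}[Quasilinear PCP~\cite{BS08,Din07,PY91}]\label{pcp}
There is a polynomial time map from 3CNFs with $n$ clauses to 3CNFs with $n\log^{O(1)}n$ clauses in which each variable occurs $O(1)$ times. It preserves satisfiability. If the input is unsatisfiable, every assignment violates a constant fraction of the output clauses.
\end{theorem}

\subsection{Reduction}
\paragraph{Linear equations.}
Apply Theorem~\ref{pcp}, and encode true by $1$ and false by $-1$. Replace each clause with literals $l_1,l_2,l_3$ by the equation
\[
 e:=l_1+l_2+l_3+Y+Y'-1=0,
\]
where $Y,Y'$ are new variables. It can be solved with $Y,Y'\in\{\pm1\}$ exactly when the clause is true.

Take as many disjoint copies of this system as fit into $kt$ variables, and pad with unused variables. Split the variables arbitrarily into $t$ blocks of size $k$. There are absolute constants $D\ge1$ and $\delta\in(0,1)$ with two properties. Each variable occurs at most $D$ times. If the formula is unsatisfiable, every assignment of signs violates at least $\delta kt$ equations.

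\paragraph{The tensor space.}
For $S\subseteq[t]$, an \emph{$S$-monomial} is a product of variables from distinct blocks in $S$. The empty product is allowed. Let $\HH_S=(\R^{1+k})^{\otimes S}$ be the space of real functions $v$ on $S$-monomials, extended linearly to their span. Give it the norm
\[
 \|v\|^2:=\sum_M(\mu/k)^{\deg M}v(M)^2 .
\]
The subspace $W_S\subseteq\HH_S$ is defined by the constraints $v(eM)=0$. Here $e$ ranges over the equations whose variables all lie in blocks of $S$, and $M$ ranges over the $S$-monomials that avoid the blocks met by $e$.

A row of $B$ can be read as an affine function of the variables of any one block. The coordinates of $B^{\otimes S}v$ are then the numbers $v(\prod_{j\in S}b^{(j)})$, where $b^{(j)}$ is a row of $B$ read in block $j$.

\paragraph{Output instance.}
Put $W:=W_{[t]}$ and $\mathcal R:=\max_{v\in W\setminus\{0\}}\|v\|/\|B^{\otimes t}v\|_p$, with $\mathcal R:=0$ if $W=\{0\}$.

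\begin{proposition}[Gap for the Ratio]\label{gap}
We always have $\mathcal R\le1$. If the formula is satisfiable, then $\mathcal R\ge e^{-\eta t}$. Otherwise $\mathcal R\le e^{-c\gamma t}$.
\end{proposition}
\begin{proof}
\textbf{Completeness.} Let $x$ be a solution in signs, with blocks $x^{(j)}$, and put $v(M)=M(x)$. Then $v\in W$ and $v=\bigotimes_j(1,x^{(j)})$. By Proposition~\ref{finite}, $\|B^{\otimes t}v\|_p^p\le(1+\eta)^t\|v\|^p$.

\medskip
\textbf{Some block is far from Boolean.} Let $j\in S$ have variables $X_1,\dots,X_k$. View $v\in\HH_S$ as
\[
 (z,x_1,\dots,x_k)\in\HH_{S\setminus j}^{1+k},\qquad z(M)=v(M),\quad x_i(M)=v(X_iM).
\]
This identification preserves the norm. Let $d_j(v)$ be the resulting value of $d$.

Suppose that the formula is unsatisfiable and that $|S|\ge(1-\delta')t$, where $\delta':=\delta/(2D)$. We claim that every unit vector $v\in W_S$ has
\begin{equation}\label{far}
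 d_*^2:=\max_{j\in S}d_j(v)^2\ge\delta/(5D).
\end{equation}
We may assume $d_*\le1$. For each variable $X=X_i$ in a block $j\in S$, choose the sign $\epsilon_X$ that minimizes $r_X:=\|x_i-\epsilon_Xz\|$. Then $\sum_Xr_X^2\le ktd_*^2$. Give the variables outside $S$ arbitrary signs. At most $D\delta'kt$ equations meet a block outside $S$. So at least $\delta kt/2$ equations lie inside $S$ and are violated by $\epsilon$.

Fix such an equation $e$. Let $v'$ be the restriction of $v$ to the monomials that avoid the blocks met by $e$. There are at most five of these blocks. The monomials meeting any one block contribute
\[
 \mu\,\E_i\|x_i\|^2\le\mu(\|z\|+d_*)^2\le4\mu
\]
to $\|v\|^2$. Hence $\|v'\|^2\ge1-20\mu\ge1/2$.

For each monomial $M$ avoiding these blocks,
\[
 0=v(eM)=e(\epsilon)\,v(M)+\sum_{X\in e}\pm\,v\big((X-\epsilon_X)M\big),
\]
where the sum runs over the five variable occurrences in $e$. The integer $e(\epsilon)$ is even and nonzero. Taking norms over $M$ gives $\sqrt2\le\sum_{X\in e}r_X$, and so $\sum_{X\in e}r_X^2\ge2/5$. Summing over the violated equations gives $Dktd_*^2\ge\delta kt/5$, which is \eqref{far}.

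\medskip
\textbf{Soundness.} If the formula is unsatisfiable, let $\nu(q)$ be the number of integers in $[(1-\delta')t,\,q]$. Otherwise let $\nu(q)=0$. We prove by induction on $|S|$ that, for a fixed constant $c_1>0$,
\begin{equation}\label{induct}
 \|B^{\otimes S}v\|_p^p\ge(1+c_1\gamma)^{\nu(|S|)}\|v\|^p\qquad(v\in W_S).
\end{equation}
This is trivial for $S=\emptyset$. Otherwise let $\|v\|=1$, and choose $j\in S$ maximizing $d_j(v)$. For a row $b$ read in block $j$, the vector $v_b$ is the function $M\mapsto v(bM)$. It lies in $W_{S\setminus j}$. By induction and Lemma~\ref{vector},
\begin{align*}
 \|B^{\otimes S}v\|_p^p=\sum_b\|B^{\otimes(S\setminus j)}v_b\|_p^p
 &\ge(1+c_1\gamma)^{\nu(|S|-1)}\sum_b\|v_b\|^p\\
 &\ge(1+c_1\gamma)^{\nu(|S|-1)}\big(1+c\gamma\,d_j(v)^2\big).
\end{align*}
Whenever $\nu(|S|)>\nu(|S|-1)$, \eqref{far} applies. This proves \eqref{induct} with $c_1=c\delta/(5D)$.

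Taking $S=[t]$ gives $\mathcal R\le1$. In the unsatisfiable case $\nu(t)\ge\delta't$, which gives $\mathcal R\le e^{-c\gamma t}$.
\end{proof}

\section{The Final Subspace Distortion Instance}\label{sec:final}
\begin{proof}[Proof of Theorem~\ref{tradeoff}]
Let $Qv$ be the vector with coordinates $(\mu/k)^{\deg M/2}v(M)$. The map $Q$ is rational, and $\|Qv\|_2=\|v\|$. Write $y=B^{\otimes t}v$. For some $K=\exp(O(tL^2))$ and all $v\in W$,
\[
 \|y\|_2\le K\|v\|,\qquad \|Qv\|_p\le K\|v\|\le K\|y\|_p .
\]
The last inequality uses $\mathcal R\le1$.

Fix positive integers $q_1,q_2$ with $1/2<q_1/q_2<1/p$. For an integer $r$, define
\[
 V:=\big\{\,r^{q_1}Qv\ \oplus\ (B^{\otimes t}v)^{\oplus r^{q_2}}\ :\ v\in W\big\}\subseteq\R^N ,
\]
where the second part consists of $r^{q_2}$ copies. The vector $u\in V$ corresponding to $v$ has
\[
 \|u\|_2^2=r^{2q_1}\|v\|^2+r^{q_2}\|y\|_2^2,\qquad
 \|u\|_p^p=r^{pq_1}\|Qv\|_p^p+r^{q_2}\|y\|_p^p .
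\]
Take $r=\lceil(kK)^C\rceil$. Since $pq_1<q_2<2q_1$, we get $\|u\|_2=(1+O(1/k))r^{q_1}\|v\|$ and $\|u\|_p=(1+O(1/k))r^{q_2/p}\|y\|_p$. Hence
\[
 \Delta_{p\to2}(V)=\big(1+O(1/k)\big)\,N^{1/p-1/2}\,r^{q_1-q_2/p}\,\mathcal R .
\]
Let $\Lambda$ be a rational approximation of $N^{1/p-1/2}r^{q_1-q_2/p}e^{-2\eta t}$, with relative error $O(1/k)$. Since $1/k=o(\eta)$ and $\eta=o(\gamma)$, Proposition~\ref{gap} gives both completeness and soundness. All the matrices have size $\exp(O(tL^2))$, so a basis of $V$ can be computed within the stated time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $k=\lceil n^{1-\theta}\rceil$ and $t=\lceil n^\theta\log^{K'}n\rceil$, for a large constant $K'$. The definition of $\theta$ gives $\theta\eps=(1-\theta)(p-1)/2$. So the logarithm of the gap in Theorem~\ref{tradeoff} is at least
\[
 c\,t^{1-\eps}\log^{K'\eps-C}n .
\]
On the other hand, $\log N\le Ct\log^2n$. For large $K'$ the logarithm of the gap therefore exceeds any constant multiple of $\log^{1-\eps}N$, once $n$ is large. The approximation algorithm then decides satisfiability, in total time $\exp(O(t\log^2n))$.
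\end{proof}

\section{An Explicit Tester via Nisan's Generator}\label{sec:finite}
We use the following theorem of Nisan~\cite{Nis92}. There is an explicit generator with seed length $O(\log l\cdot\log(lw/\zeta))$ whose $l$ output bits fool every read-once branching program of width $w$ with error $\zeta$.

\begin{proof}[Proof of Proposition~\ref{finite}]
Let $\|v\|=1$. Then $|z|\le1$, $|x_i|\le C\sqrt k$ and $T(v)\le C$.

\textbf{Discretization.} In each of the two components of the law of $\xi$, the coordinates are i.i.d.\ with second moment at most $1$. Hence $\E[|\xi_i|^p\mathbf 1_{|\xi_i|>H}]\le H^{p-2}$. Truncate at $H=k^{C}$, round the values to a grid of mesh $k^{-C}$, and round their probabilities to $O(L)$ binary digits.

This gives variables $\xi_i'$, each a function of $O(L)$ random bits, which can be coupled with $\xi_i$ so that $(\E|\xi_i-\xi_i'|^p)^{1/p}\le k^{-4}$. By the triangle inequality in $L_p$, replacing $\xi$ by $\xi'$ changes $T(v)$ by $O(k^{-2})$.

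\textbf{Derandomization.} Fix $v$. Rounding its entries to a grid of mesh $k^{-O(1)}$ changes every value of $|z+\ip{\xi'}x|^p$ by at most $k^{-2}$. After this rounding, the partial sums of $z+\ip{\xi'}x$ take $k^{O(1)}$ values, each of size $k^{O(1)}$. So the sum is computed by a read-once branching program of width and length $k^{O(1)}$.

With a seed of length $O(L^2)$, Nisan's generator preserves the law of the sum up to any prescribed inverse polynomial in total variation. It therefore preserves the $p$-th moment up to $k^{-2}$. The generator does not depend on $v$.

\textbf{The matrix.} Let $B_0$ have one row $(1,\xi')$ for each of the $P=\exp(O(L^2))$ seeds. Then
\[
 \|B_0v\|_p^p/P=T(v)+O(k^{-2})\qquad\text{for every unit vector }v.
\]
The numbers $a,\mu,\gamma$, and the probabilities above, are given by explicit integrals in at most two variables. They can be computed to inverse polynomial precision in time $k^{O(1)}$. Perturb $\mu$ by a factor $1+O(1/k)$ so that $\sqrt{\mu/k}$ is rational.

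Let $B$ be $B_0$ times a rational approximation, with relative error $1/k$, of $((1+C\gamma/L)/(aP))^{1/p}$. All the errors are $O(1/k)=o(\gamma/L)$. For a large enough $C$, the proposition follows from Theorem~\ref{test}.
\end{proof}

\section{The Exponent $(p-1)/2$ Is Optimal for Hypercube Testers}
For $y\in\R^{kt}$ with blocks $y^{(j)}$, put $\Phi(y):=\bigotimes_j(1,y^{(j)})\in\HH_{[t]}$. The next theorem allows any $\mu>0$ and any linear test on this space. The test need not be a tensor product, and its dimension is unrestricted. In this section constants may also depend on $\zeta$, but not on $\mu$.

\begin{theorem}[Limit of Hypercube Testing]\label{limit}
Fix $p\in(1,2)$ and $\zeta\in(0,1)$, and let $k$ be large. Let $\mathcal B:\HH_{[t]}\to L_p$ be linear, with $\|\mathcal B\Phi(x)\|_p\le\|\Phi(x)\|$ for all $x\in\{\pm1\}^{kt}$. Then some $y$ with at most $\zeta k$ nonzero entries in each block satisfies
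\[
 \|\mathcal B\Phi(y)\|_p\le\exp\big(Ctk^{-(p-1)/2}\big)\,\|\Phi(y)\| .
\]
\end{theorem}
\begin{proof}
Put $b_0=\zeta^{-1/2}\ge1$. Let $\lambda$ be symmetric, where $|\lambda|$ has density $(p-1)b_0^{p-1}y^{-p-2}$ on $[b_0,\infty)$ and its remaining mass at $0$. Then $\E\lambda^2=1$ and $\Pr[\lambda\ne0]\le\zeta/3$.

\textbf{No test charges $\lambda$ more than a random sign.} We first show that $\E h(b|\lambda|)\le h(b)$ for all $b>0$.

Suppose $b\le y_0$. The left side is a positive multiple of $\int_{bb_0}^\infty h(y)y^{-p-2}dy$. This integral is at most $0$ by Lemma~\ref{sign}(a,b), while $h(b)\ge0$.

Suppose $b>y_0$. The function $h(y)-h(b)y^2/b^2$ vanishes at $b$, so by Lemma~\ref{sign}(a) it is at most $0$ on $[b,\infty)$. It also vanishes at $0$. Evaluate it at $b|\lambda|$ and take expectations.

Since $\E\lambda^2=1$, scaling and continuity now give
\[
 \E|z+b\lambda|^p\le\tfrac12\big(|z+b|^p+|z-b|^p\big)\qquad\text{for all }z,b\in\R .
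\]
Let $y$ have independent entries distributed as $\lambda$. The map $\Phi$ is affine in each variable. Replacing the entries of $y$ by random signs, one at a time, gives
\begin{equation}\label{cheap}
 \E\|\mathcal B\Phi(y)\|_p^p\le(1+\mu)^{pt/2}.
\end{equation}

\textbf{Little Euclidean mass is lost.} Within one block, put $Z=\E_iy_i^2$ and $Z'=\E_i\,y_i^2\mathbf 1_{y_i^2\le k}$. Direct integration shows that $1-\E Z'$ and $\operatorname{Var}Z'$ are both $O(k^{-(p-1)/2})$. For $s\ge0$ we have $s^{p/2}\ge1+\frac p2(s-1)-(s-1)^2$. Since $Z\ge Z'$, it follows that $\E Z^{p/2}\ge1-Ck^{-(p-1)/2}$. By concavity,
\[
 \E\Big(\frac{1+\mu Z}{1+\mu}\Big)^{p/2}\ge\frac{1+\mu\,\E Z^{p/2}}{1+\mu}\ge1-Ck^{-(p-1)/2}.
\]
The block has more than $\zeta k$ nonzero entries with probability at most $e^{-ck}$. By H\"older's inequality, this event contributes at most $e^{-ck(1-p/2)}$ to the left side.

Let $\mathcal S$ be the event that every block has at most $\zeta k$ nonzero entries. The blocks are independent, so
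\[
 \E\big[\|\Phi(y)\|^p\mathbf 1_{\mathcal S}\big]\ge(1+\mu)^{pt/2}\exp\big(-Ctk^{-(p-1)/2}\big).
\]
Comparing with \eqref{cheap}, some outcome in $\mathcal S$ satisfies the claimed inequality.
\end{proof}

\end{document}
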